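\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\homeo}{\mathsf{Homeo}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\newcommand{\Homirr}{\Hom_{\mathrm{irr}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Der}{\mathcal D}
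\newcommand{\zero}{\bar 0}
\renewcommand{\setminus}{\smallsetminus}

\title{Amenable groups and non-classifiable actions on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Group actions on the real line, amenable groups, Deroin space, dense subgroups}

\begin{document}

\begin{abstract}
We construct a $2$-generated elementary amenable group whose minimal actions on the real line cannot be classified up to conjugacy by Borel invariants. This answers a question of Brum, Gilabert Vio, and Matte Bon. The example comes from a converse to Witte Morris' theorem on amenable groups acting on the line: the suspension of a subshift, with the orbit of a constant sequence collapsed to a point, embeds in the Deroin space of some finitely generated amenable group if and only if that point is its only minimal set. Our groups are (locally solvable)-by-cyclic, and the minimal actions that we build have dense image in the group of all orientation-preserving homeomorphisms of the line. In particular that group has a dense locally solvable subgroup, and every action of a finitely generated free group on the line is a limit of actions with solvable image.

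\smallskip
{\noindent\footnotesize \textbf{MSC\textup{2020}:} Primary 37C85, 20F60, 43A07. Secondary 20F19, 37B10, 03E15.}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper concerns the actions of amenable groups on the real line, that is, their homomorphisms to the group $\homeo_0(\R)$ of orientation-preserving homeomorphisms. An action is \emph{irreducible} if it has no global fixed point. Every irreducible action of a finitely generated group is semi-conjugate to a minimal action or to an action by integer translations. The basic problem is therefore to describe the minimal actions of a given group up to conjugacy.

For small groups there are very good answers. By a theorem of Plante \cite{PlanteMeasure}, minimal actions of finitely generated groups of subexponential growth are conjugate to actions by translations. Solvable groups also have affine actions, and Plante \cite{Plante} found a minimal action of $\Z\wr\Z$ which is not even affine. The general solvable case was elucidated by Brum, Matte Bon, Rivas, and Triestino \cite{Solvable}. They proved that a minimal action of a finitely generated virtually solvable group is either conjugate to an affine action, or preserves a lamination and is governed by an action of a simpler quotient. They deduced that, near $+\infty$, every irreducible action of such a group is semi-conjugate to an affine action.

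For amenable groups, the fundamental result is due to Witte Morris \cite{Morris}: a finitely generated amenable group acting non-trivially on the line surjects onto $\Z$. Following Deroin \cite{Deroin}, this can be turned into a statement about individual actions. Up to semi-conjugacy, the irreducible actions of a finitely generated group $G$ are the orbits of a flow $\Psi$ on a compact space $\Der(G)$, the \emph{Deroin space} of $G$ (see \S\ref{ss.Deroin}). The fixed points of $\Psi$ are the actions by translations, and Witte Morris' theorem takes the following form:
\begin{equation}\label{e.WM}
\text{\emph{if $G$ is amenable, every minimal set of the flow $(\Der(G),\Psi)$ is a fixed point.}}
\end{equation}

There is a wide gap between \eqref{e.WM} and what is known for solvable groups, and it is natural to ask how much of the solvable theory is really a consequence of amenability. Brum, Gilabert Vio, and Matte Bon \cite{BGM} made this precise. They consider the class $\mathcal C$ of countable groups whose minimal actions on the line are \emph{classifiable}, in the sense that the conjugacy classes of such actions are the fibers of a Borel map to a standard Borel space. A finitely generated group belongs to $\mathcal C$ exactly when all recurrent points of its Deroin space are periodic or fixed \cite[Corollary 14.4.2]{BMRT}. They ask the following.
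\begin{quote}
\emph{Does $\mathcal C$ contain all finitely generated amenable groups? Does it at least contain the elementary amenable ones?}
\end{quote}
They show that $\mathcal C$ contains the finitely generated groups which are virtually solvable or piecewise projective, and hence the finitely generated elementary amenable groups of Brin \cite{Brin} and of Bleak, Brin, and Moore \cite{BBM}. They also show that a finitely generated extension of two groups in $\mathcal C$ is in $\mathcal C$. In the other direction, they construct a finitely generated group outside $\mathcal C$ which is amenable if and only if Thompson's group $F$ is.

\subsection{Results}
Our first result answers both questions in the negative. Recall that a group is \emph{locally solvable} if its finitely generated subgroups are solvable. A group with a locally solvable normal subgroup and cyclic quotient is elementary amenable.

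\begin{introthm}[Non-classifiable actions]\label{t.nonsmooth}
There is a $2$-generated group $G$, with a locally solvable normal subgroup $N$ and $G/N\cong\Z$, such that neither $G$ nor $N$ belongs to $\mathcal C$.
\end{introthm}

\begin{rem}
By the results of \cite{BGM}, the subgroup $N$ cannot be taken solvable or locally nilpotent. By \cite[\S14.4]{BMRT}, conjugacy of minimal actions of $G$ is Borel bireducible with eventual equality of binary sequences, so it is as complicated as for the free group of rank two. The flow on $\Der(G)$ even has positive entropy (Remark \ref{r.entropy}).
\end{rem}

Theorem \ref{t.nonsmooth} comes from a realization result, which says that for symbolic flows with one fixed point, amenability imposes no restriction other than \eqref{e.WM}. Let $X\subset\{0,\dots,q\}^\Z$ be a subshift containing the constant sequence $\zero$. Its \emph{reduced suspension} $\Sigma X$ is the flow obtained from the suspension of $X$ by collapsing the closed orbit of $\zero$ to a point.

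\begin{introthm}[A converse to Witte Morris' theorem]\label{t.realization}
For a subshift $X$ containing $\zero$, the following are equivalent.
\begin{enumerate}
\item\label{i.sparse} The only minimal subshift of $X$ is $\{\zero\}$.
\item\label{i.amenable} There is a finitely generated amenable group $G$ such that $\Sigma X$ is flow equivalent to a closed invariant subset of $\Der(G)$.
\item\label{i.locsolv} The same holds with $G$ finitely generated and (locally solvable)-by-$\Z$, and in such a way that all actions in this subset, except the fixed point, have dense image in $\homeo_0(\R)$.
\end{enumerate}
\end{introthm}

\begin{rem}
This should be compared with the main theorem of Brum, Matte Bon, Rivas, and Triestino in \cite{Realisation}, which realizes many suspensions of subshifts as Deroin spaces. Those flows have no fixed points, so the corresponding groups are not amenable. Unlike that theorem, Theorem \ref{t.realization} describes only a part of the Deroin space.
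\end{rem}

Already the existence of one action of an amenable group with dense image deserves a separate statement.

\begin{introthm}[Dense subgroups]\label{t.dense}
\leavevmode
\begin{enumerate}
\item\label{i.homeo} The group $\homeo_0(\R)$ has a dense locally solvable subgroup, which is normal with cyclic quotient in a $2$-generated subgroup.
\item\label{i.Q} The group $\Aut(\Q,<)$ has a $3$-generated elementary amenable subgroup which is transitive on increasing $k$-tuples for every $k$.
\end{enumerate}
\end{introthm}

\begin{rem}
The topological groups $\homeo_0(\R)$ and $\homeo_0([0,1])$ are isomorphic. Akhmedov \cite{Akhmedov} proved that the latter has no dense solvable subgroup. The same paper also asserts that it has no dense elementary amenable subgroup, and Theorem \ref{t.dense} contradicts this second assertion. The counterexample can be checked independently of the rest of this paper: it occupies \S\ref{ss.lex} and \S\S\ref{ss.set}--\ref{ss.density}, and uses no outside result other than Cantor's characterization of $(\Q,<)$.
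\end{rem}

Thus, although each action of a finitely generated solvable group is severely constrained, no trace of these constraints can be seen on a finite piece of an orbit.

\begin{introcor}[Solvable approximation]\label{c.approx}
Let $\mathbb F$ be a finitely generated free group. The actions with solvable image are dense in $\Hom(\mathbb F,\homeo_0(\R))$. Moreover, given a left order on $\mathbb F$ and finitely many positive elements, some homomorphism from $\mathbb F$ to a left-ordered solvable group maps all of them to positive elements.
\end{introcor}

An action with dense image is not conjugate to an affine action. Nor does it preserve a lamination, since it preserves no proper non-empty closed set of bounded open intervals. So the dichotomy of \cite{Solvable} fails for our groups. The description of actions near infinity fails as well, even if affine actions are replaced by arbitrary actions of solvable groups.

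\begin{introcor}[No solvable model near infinity]\label{c.germ}
The group $G$ of Theorem \ref{t.nonsmooth} has a minimal action $\varphi$ with the following property. There is no irreducible action $\psi\colon G\to\homeo_0(\R)$ with solvable image, together with a non-decreasing map $h\colon(c,+\infty)\to\R$, such that for every $g\in G$ the equality
\[h(\varphi(g)(\xi))=\psi(g)(h(\xi))\]
holds for all large enough $\xi$.
\end{introcor}

\subsection{The homeomorphism behind the constructions}
The results above come from a single homeomorphism, whose properties are collected in the next theorem. Throughout the paper, $t$ is the translation $\xi\mapsto\xi+1$.

\begin{introthm}\label{t.main}
There is $w\in\homeo_0(\R)$ whose conjugates $w_n=t^nwt^{-n}$, $n\in\Z$, have the following properties.
\begin{enumerate}
\item\label{i.commute} The elements $w_n$ and $w_m$ commute whenever $|n-m|\ge2$.
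\item\label{i.solvable} Any $d$ consecutive elements $w_{n+1},\dots,w_{n+d}$ generate a solvable group of derived length at most $d$.
\item\label{i.dense} The group $\langle w_n:n\in\Z\rangle$ is dense in $\homeo_0(\R)$.
\item\label{i.product} For every $u\in\Z^\Z$ the product $\pi(u)=\prod_{n\in\Z}w_{2n}^{u_n}$ converges, and $\pi$ is an isomorphism of topological groups from $\Z^\Z$ onto a closed subgroup of $\homeo_0(\R)$.
\end{enumerate}
\end{introthm}

Properties \eqref{i.commute} and \eqref{i.product} hold for any homeomorphism whose support is the interval $(0,2)$. They allow one to write a sequence along the line, as in the constructions of Hyde and Lodha \cite{HL} and of Matte Bon and Triestino \cite{MBT}, from which we borrow this idea. However, two consecutive translates of such a homeomorphism generate a group containing Thompson's group $F$. The point of Theorem \ref{t.main} is to get \eqref{i.solvable} instead. Our elements $w_n$ commute for an algebraic reason, and not because their supports are disjoint.

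To obtain $w$ we iterate the Plante-like actions of wreath products from \cite[Example 8.1.8]{BMRT} and \cite{Solvable}. If a group $H$ acts on an ordered set $\Omega$, then $\Z\wr_\Omega H$ acts on the lexicographically ordered free abelian group with basis $\Omega$. In \cite{Solvable}, one thinks of $H$ as a quotient of the new group. We think of it as a subgroup, and of $\Omega$ as a subset of the new ordered set, so that we can pass to a direct limit. Each step increases the derived length by at most one, and allows us to prescribe, approximately, the image of one more point. We carry this out in a self-similar way, so that consecutive steps are conjugate by $t$.

Section \ref{s.dense} contains this construction and the proofs of Theorem \ref{t.dense} and Corollary \ref{c.approx}. The proof of Theorem \ref{t.main} is completed in Section \ref{s.products}. Theorem \ref{t.realization} is deduced from it in Section \ref{s.subshifts}, and Theorem \ref{t.nonsmooth} and Corollary \ref{c.germ} are proved in Section \ref{s.example}.

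\section{Notation and preliminaries}

\subsection{Actions on the line}\label{ss.actions}
We give $\homeo_0(\R)$ the compact-open topology, which makes it a Polish group. Let $d$ be the distance on $\R$ obtained from a fixed identification of $\R$ with $(0,1)$, and put
\[d_\infty(f,g)=\sup_{\xi\in\R}d(f(\xi),g(\xi)).\]
This distance is right-invariant and induces the topology of $\homeo_0(\R)$. A sequence $(f_n)$ converges in $\homeo_0(\R)$ as soon as both $(f_n)$ and $(f_n^{-1})$ are Cauchy for $d_\infty$. A dense subgroup of $\homeo_0(\R)$ acts minimally. It also has trivial centralizer, because $\homeo_0(\R)$ has trivial center.

Spaces of actions carry the topology of pointwise convergence, and $\Homirr(G,\homeo_0(\R))$ is the space of irreducible actions of $G$. Two irreducible actions are \emph{semi-conjugate} if some non-decreasing map $\R\to\R$ intertwines them, and \emph{conjugate} if this map can be taken in $\homeo_0(\R)$. An action is \emph{cyclic} if its image is an infinite cyclic group of translations. A minimal action is never semi-conjugate to a cyclic one. We refer to \cite{GOD} for background.

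\subsection{The Deroin space}\label{ss.Deroin}
Let $T_s$ be the translation by $s$. The \emph{translation flow} on the space of irreducible actions is defined by $\Psi^s(\varphi)(g)=T_{-s}\,\varphi(g)\,T_s$. The next theorem comes from the work of Deroin, Kleptsyn, Navas, and Parwani \cite{DKNP}, except for the continuity of $r$, which is \cite[Theorem 14.2.1]{BMRT}. See \cite[\S3]{Realisation} for this formulation.

\begin{thm}\label{t.Deroin}
Let $G$ be a finitely generated group. There are a compact $\Psi$-invariant subset $\Der(G)\subset\Homirr(G,\homeo_0(\R))$, consisting of minimal and cyclic actions, and a continuous map $r\colon\Homirr(G,\homeo_0(\R))\to\Der(G)$ such that $r(\varphi)$ is always semi-conjugate to $\varphi$. If $\varphi$ is minimal, then $r(\varphi)$ is the unique element of $\Der(G)$ which is conjugate to $\varphi$ by a homeomorphism fixing $0$.
\end{thm}

A \emph{flow equivalence} is a homeomorphism which maps orbits onto orbits and preserves their orientation. The flow $(\Der(G),\Psi)$ is unique up to flow equivalence \cite[Theorem 3.7]{Realisation}. Statement \eqref{e.WM} is proved in \cite[Proposition 3.10 and Remark 3.11]{Realisation}; see also \cite[\S2]{BGM}.

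Suppose that $\varphi$ is minimal, and write $r(\varphi)=h\varphi h^{-1}$ with $h(0)=0$. The homeomorphism $T_{-h(s)}hT_s$ fixes $0$ and conjugates $\Psi^s(\varphi)$ to $\Psi^{h(s)}(r(\varphi))$. Hence
\begin{equation}\label{e.timechange}
r(\Psi^s(\varphi))=\Psi^{h(s)}(r(\varphi))\qquad\text{for every }s\in\R.
\end{equation}

\subsection{Sparse subshifts}
The shift on bi-infinite sequences is given by $(\sigma x)_n=x_{n+1}$. A \emph{subshift} is a non-empty closed $\sigma$-invariant subset $X\subset\{0,\dots,q\}^\Z$. Its suspension is the quotient of $X\times\R$ by the identifications $(x,s+1)\sim(\sigma x,s)$, with the flow which translates the second coordinate. We say that $X$ is \emph{sparse} if its only minimal subshift is $\{\zero\}$.

\begin{lem}\label{l.sparse}
A subshift $X$ is sparse if and only if for every $k\ge1$ there is $\ell(k)$ such that, in every $x\in X$, any $\ell(k)$ consecutive letters include $k$ consecutive zeros.
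\end{lem}

\begin{proof}
If $\ell(k)$ does not exist for some $k$, then by compactness some element of $X$ contains no block of $k$ zeros. Its orbit closure contains a minimal subshift other than $\{\zero\}$. Conversely, if all $\ell(k)$ exist, then $\zero$ lies in every orbit closure.
\end{proof}

\subsection{Lexicographic extensions}\label{ss.lex}
For a totally ordered set $\Omega$, let $\Z[\Omega]$ be the free abelian group on symbols $\omega^v$, $v\in\Omega$. The \emph{exponents} of an element are the $v$ for which $\omega^v$ has non-zero coefficient. We declare a non-zero element to be positive if the coefficient of its largest exponent is positive. This makes $\Z[\Omega]$ an ordered abelian group, and the map $v\mapsto\omega^v$ is strictly increasing. More precisely, if $v'<v<v''$ and all exponents of $z\in\Z[\Omega]$ are smaller than $v$, then
\begin{equation}\label{e.lex}
\omega^{v'}<\omega^v+z<\omega^{v''}.
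\end{equation}
A strictly increasing map $f\colon\Omega\to\Omega'$ induces a strictly increasing homomorphism
\[f_*\colon\Z[\Omega]\to\Z[\Omega'],\qquad f_*(\omega^v)=\omega^{f(v)},\]
and we have $(fg)_*=f_*g_*$.

\begin{ex}
For $\Omega=\Z$, the group $\Z[\Omega]$ consists of the Laurent polynomials in $\omega$. If $f(v)=v+1$, then $f_*$ is multiplication by $\omega$. Together with the translation by $\omega^0$, it generates a copy of $\Z\wr\Z$. This is the description of Plante's action given in \cite{Solvable}.
\end{ex}

\section{A dense locally solvable group}\label{s.dense}

In this section we define the homeomorphism $w$ and prove the first three parts of Theorem \ref{t.main}.

\subsection{A self-similar ordered set}\label{ss.set}
Put $\Omega_0=\{0\}$ and $\Omega_{k+1}=\Z[\Omega_k]$. Let $i_0\colon\Omega_0\to\Omega_1$ be the zero homomorphism, and let $i_{k+1}=(i_k)_*\colon\Omega_{k+1}\to\Omega_{k+2}$. These maps are embeddings of ordered abelian groups, and we treat them as inclusions. From now on we set $\Omega=\bigcup_k\Omega_k$. This is a countable ordered abelian group, and by construction
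\[\Omega=\Z[\Omega].\]
Its elements are finite expressions such as $\omega^{\omega-3}-2\omega^{-1}$, similar to Cantor normal forms but with signed coefficients. Here an integer $k$ stands for $k\omega^0$, and $\omega$ for $\omega^1$. Being a non-trivial ordered group, $\Omega$ has no endpoints. It is densely ordered, because if $u>0$ has largest exponent $v$, then $0<\omega^{v-1}<u$.

Next, for each $n\in\Z$ take a copy $\Lambda_n=\{[u]_n:u\in\Omega\}$ of the ordered set $\Omega$, and embed $\Lambda_{n+1}$ in $\Lambda_n$ by the rule
\begin{equation}\label{e.levels}
[u]_{n+1}=[\omega^u]_n.
\end{equation}
We obtain a chain $\cdots\subset\Lambda_1\subset\Lambda_0\subset\Lambda_{-1}\subset\cdots$. Its union $\Lambda$ is countable, densely ordered, and has no endpoints. By Cantor's theorem we may identify $\Lambda$ with a dense subset of $\R$. Every order automorphism of $\Lambda$ then extends uniquely to $\R$, so that $\Aut(\Lambda,<)$ is a subgroup of $\homeo_0(\R)$.

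\begin{lem}\label{l.shift}
The formula $[u]_n\mapsto[u]_{n+1}$ defines an element of $\Aut(\Lambda,<)$. The identification above can be chosen so that this element is $t$, and $[0]_n=n$ for all $n$.
\end{lem}

\begin{proof}
The formula is compatible with \eqref{e.levels}, and gives an order isomorphism $\Lambda_n\to\Lambda_{n+1}$ for every $n$. Hence it defines an automorphism of $\Lambda$. It is enough to show that its orbit $([0]_n)_{n\in\Z}$ is increasing and unbounded in both directions, since the automorphism is then conjugate to $t$.

We have $[u]_n=[\omega^u]_{n-1}>[0]_{n-1}$ for every $u$, so the orbit is increasing and unbounded below. We now check by induction on $k$ that $[u]_n<[0]_{n+k+1}$ for all $u\in\Omega_k$ and $n\in\Z$. We have just seen the case $k=0$. Let $u\in\Omega_{k+1}$ and write $[0]_{n+k+2}=[v]_{n+1}$. The exponents of $u$ lie in $\Omega_k$, so by induction they are smaller than $v$. Thus $[u]_n<[\omega^v]_n=[0]_{n+k+2}$.
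\end{proof}

\subsection{Translations of the levels}
As $\Omega=\Z[\Omega]$, the map $\theta(g)=g_*$ is an endomorphism of the group $\Aut(\Omega,<)$ of order-preserving bijections of $\Omega$. Its image consists of automorphisms of the group $\Omega$. For $g\in\Aut(\Omega,<)$ and $n\in\Z$, we define $g^{[n]}\in\Aut(\Lambda,<)$ by
\[g^{[n]}\big([u]_{n-k}\big)=[\theta^k(g)(u)]_{n-k}\qquad(k\ge0,\ u\in\Omega).\]
This is compatible with \eqref{e.levels}, because $\theta(f)(\omega^u)=\omega^{f(u)}$ for every $f$. The map $g\mapsto g^{[n]}$ is an injective homomorphism, and we call $A_n$ its image. Directly from the definition,
\[g^{[n+1]}=\theta(g)^{[n]}=t\,g^{[n]}\,t^{-1}.\]
In particular $A_{n+1}\subset A_n$.

\begin{dfn}
For $z\in\Omega$ we set $\tau_n(z)=(u\mapsto u+z)^{[n]}$, and we write $L_n=\{\tau_n(z):z\in\Omega\}$. We define $w=\tau_0(1)$, so that $w_n=\tau_n(1)$, and we put $K=\langle w_n:n\in\Z\rangle$.
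\end{dfn}

Each $L_n$ is an abelian subgroup of $A_n$. Since $g_*$ is additive, we have
\begin{equation}\label{e.conj}
g^{[n+1]}\,\tau_n(z)\,\big(g^{[n+1]}\big)^{-1}=\tau_n(g_*(z))
\end{equation}
for all $g\in\Aut(\Omega,<)$ and $z\in\Omega$.

\begin{prop}\label{p.algebra}
The following hold.
\begin{enumerate}
\item If $m\ge n+2$, then $w_m$ commutes with $w_n$.
\item The group $\langle L_{n+1},\dots,L_{n+d}\rangle$ is solvable of derived length at most $d$. In particular $K$ is locally solvable.
\item The group $K$ contains every $L_n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) As $w_m\in A_{n+2}$, we can write $w_m=f^{[n+2]}=g^{[n+1]}$ with $g=f_*$. Then $g(0)=0$, so $g_*(\omega^0)=\omega^0$, and we conclude by \eqref{e.conj}.

(2) The groups $L_{n+2},\dots,L_{n+d}$ lie in $A_{n+2}$, so by \eqref{e.conj} they normalize the abelian group $L_{n+1}$. The assertion follows by induction on $d$.

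(3) We show by induction on $k$ that $\tau_n(z)\in K$ for all $z\in\Omega_k$ and all $n$. This is trivial for $k=0$. The group $\Omega_{k+1}$ is generated by the elements $\omega^v$ with $v\in\Omega_k$, and \eqref{e.conj} gives
\[\tau_n(\omega^v)=\tau_{n+1}(v)\,w_n\,\tau_{n+1}(v)^{-1}.\qedhere\]
\end{proof}

\subsection{Density}\label{ss.density}
By \eqref{e.lex}, a translation of a deep enough level can move one point while hardly disturbing finitely many points which lie further to the right. This leads to the following.

\begin{prop}\label{p.dense}
Let $\xi_1<\dots<\xi_k$ be points of $\Lambda$, and let $V_1,\dots,V_k$ be disjoint non-empty open intervals, listed from left to right. Then some $g\in K$ satisfies $g(\xi_i)\in V_i$ for all $i$. Consequently, $K$ is dense in $\homeo_0(\R)$.
\end{prop}

\begin{proof}
We argue by induction on $k$, the case $k=0$ being empty. Take $f\in K$ with $f(\xi_i)\in V_i$ for $i\ge2$. Choose a point $\eta\in V_1\cap\Lambda$ and, for each $i\ge2$, points $\eta_i'<f(\xi_i)<\eta_i''$ in $V_i\cap\Lambda$. There is $n$ such that $\Lambda_{n+1}$ contains all these points, as well as $f(\xi_1),\dots,f(\xi_k)$. Write
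\[\eta=[v]_{n+1},\qquad f(\xi_i)=[v_i]_{n+1},\qquad z=\omega^v-\omega^{v_1},\]
and put $g=\tau_n(z)f$. This element is in $K$ by Proposition \ref{p.algebra}, and by \eqref{e.levels} we have
\[g(\xi_i)=[\omega^{v_i}+z]_n.\]
In particular $g(\xi_1)=[\omega^v]_n=\eta$. For $i\ge2$, both $v$ and $v_1$ are smaller than $v_i$. So \eqref{e.lex} gives $\eta_i'<g(\xi_i)<\eta_i''$, and $g(\xi_i)\in V_i$.

Now let $h\in\homeo_0(\R)$ and $\varepsilon>0$. Choose $\xi_1<\dots<\xi_k$ in $\Lambda$ so that the points $h(\xi_i)$ cut $\R$ into intervals of $d$-length less than $\varepsilon$. By the first part there is $g\in K$ with $d(g(\xi_i),h(\xi_i))<\varepsilon$ for all $i$. Monotonicity gives $d_\infty(g,h)\le2\varepsilon$.
\end{proof}

Propositions \ref{p.algebra} and \ref{p.dense} prove parts \eqref{i.commute}--\eqref{i.dense} of Theorem \ref{t.main}. They also prove part \eqref{i.homeo} of Theorem \ref{t.dense}, since $K$ is normal in $\langle t,w\rangle$ with cyclic quotient.

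\begin{proof}[Proof of Corollary \ref{c.approx}]
Given an action of $\mathbb F$, approximate the images of the free generators by elements of $K$. These generate a solvable group, which proves the first assertion.

Let $P$ be a finite set of positive elements for a left order on $\mathbb F$. The dynamical realization $\varphi$ of this order \cite{GOD} satisfies $\varphi(g)(0)>0$ for all $g\in P$. This condition is open, so it holds for some action $\psi$ with solvable image. Order $\psi(\mathbb F)$ lexicographically, using the values of its elements along a dense sequence of $\R$ which starts at $0$. This is a left order for which the elements of $\psi(P)$ are positive.
\end{proof}

\subsection{The case of the rationals}
To prescribe the images of points exactly, we add translations which act only on a convex subset, as in Hall's wreath powers \cite{Hall}. This subsection is not used later.

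\begin{proof}[Proof of Theorem \ref{t.dense}\eqref{i.Q}]
For $v\in\Omega$, let $C_v$ be the convex subgroup of $\Omega$ formed by the elements all of whose exponents are at most $v$. For $u\in\Omega$, let $\lambda_{u,v}\in\Aut(\Omega,<)$ be the translation by $\omega^v$ on the coset $u+C_v$, and the identity elsewhere. For fixed $v$, these maps generate an abelian group $W_v$, since distinct ones have disjoint supports. If $v'>v$, then $\lambda_{u',v'}$ restricts to a translation on every coset of $C_v$, so it normalizes $W_v$. Therefore $W=\langle W_v:v\in\Omega\rangle$ is locally solvable.

The translations of $\Omega$ normalize $W$, so together with $W$ they generate an elementary amenable group $M$. For $g\in\Aut(\Omega,<)$ we have
\begin{equation}\label{e.local}
g_*\,\lambda_{u,v}\,g_*^{-1}=\lambda_{g_*(u),\,g(v)},
\end{equation}
and thus $g_*$ normalizes $M$. It follows that the subgroup $M_n=\{f^{[n]}:f\in M\}$ of $A_n$ is normalized by $M_m$ for all $m>n$. So any finitely many of the groups $M_n$ generate an elementary amenable group. The group generated by all of them is then elementary amenable, and it is normalized by $t$. Hence
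\[\Gamma=\big\langle t,\ w,\ \lambda_{0,0}^{[0]}\big\rangle\subset\Aut(\Lambda,<)\cong\Aut(\Q,<)\]
is elementary amenable. By \eqref{e.local} and Proposition \ref{p.algebra}, it contains all the elements $\lambda_{0,v}^{[n]}=\tau_{n+1}(v)\,\lambda_{0,0}^{[n]}\,\tau_{n+1}(v)^{-1}$.

Let $\xi_1<\dots<\xi_k$ and $\eta_1<\dots<\eta_k$ be points of $\Lambda$. By induction on $k$, there is $f\in\Gamma$ with $f(\xi_i)=\eta_i$ for $i\ge2$. For a suitable $n$, write $\eta_1=[v]_{n+1}$ and $f(\xi_i)=[v_i]_{n+1}$. The map $\lambda=\lambda_{0,v}\lambda_{0,v_1}^{-1}$ sends $\omega^{v_1}$ to $\omega^v$. It fixes $\omega^{v_i}$ for $i\ge2$, since $v_i$ is larger than $v$ and $v_1$. Thus $\lambda^{[n]}f\in\Gamma$ maps every $\xi_i$ to $\eta_i$.
\end{proof}

\section{Infinite products}\label{s.products}

The goal of this section is part \eqref{i.product} of Theorem \ref{t.main}. We first show that the elements $w_n$ with $|n|$ large have many common fixed points. The reasons are different for $n\to+\infty$ and for $n\to-\infty$.

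\begin{lem}\label{l.fixed}
Let $m\in\Z$.
\begin{enumerate}
\item\label{i.right} If $u\in\Omega_k$, then $[u]_m$ is fixed by every $w_n$ with $n>m+k$.
\item\label{i.left} If $\xi<\eta$ are in $\Lambda_m$, then some point of the real interval $(\xi,\eta)$ is fixed by every $w_n$ with $n\le m-2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For every $g$, the map $\theta(g)$ fixes $\Omega_0=\{0\}$. Also, if $f$ fixes $\Omega_j$ pointwise, then $\theta(f)$ fixes $\Omega_{j+1}$ pointwise. Hence $\theta^{k+1}(g)$ fixes $\Omega_k$ pointwise. This means that $A_{m+k+1}$, which contains $w_n$, fixes $[u]_m$.

(2) Choose $\zeta\in\Lambda_m\cap(\xi,\eta)$ and put $D=\Lambda_m\cap(-\infty,\zeta)$. As $\Lambda_m$ is densely ordered, $D$ has no maximum. Its supremum $p\in\R$ satisfies $\xi<p\le\zeta$.

Let $n\le m-2$. Given $\alpha\in D$, pick $\beta\in D$ with $\alpha<\beta$. Both points belong to $\Lambda_{n+2}$, so by \eqref{e.levels} we have $\alpha=[v]_{n+1}$ and $\beta=[v']_{n+1}$ with $0<v<v'$. By \eqref{e.lex},
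\[w_n^{\pm1}(\alpha)=[\omega^v\pm\omega^0]_n<[\omega^{v'}]_n=\beta<p.\]
Letting $\alpha$ tend to $p$ gives $w_n^{\pm1}(p)\le p$. Hence $w_n(p)=p$.
\end{proof}

\begin{lem}\label{l.small}
The numbers $\varepsilon_k=\sup\big\{d_\infty(g,\id):g\in\langle w_n:|n|\ge k\rangle\big\}$ tend to $0$.
\end{lem}

\begin{proof}
Let $\varepsilon>0$, and let $E\subset\Lambda$ be a finite set cutting $\R$ into intervals of $d$-length less than $\varepsilon$. If $k\ge1$ is large, then $E\subset\Lambda_{2-k}$, and by Lemma \ref{l.fixed}\eqref{i.right} every $w_n$ with $n\ge k$ fixes $E$ pointwise. By Proposition \ref{p.algebra}, any $g\in\langle w_n:|n|\ge k\rangle$ can be written as $g_-g_+$, with $g_-\in\langle w_n:n\le-k\rangle$ and $g_+\in\langle w_n:n\ge k\rangle$. Then $d_\infty(g_+,\id)\le\varepsilon$. By Lemma \ref{l.fixed}\eqref{i.left}, the element $g_-$ has a fixed point between any two points of $E$, so $d_\infty(g_-,\id)\le2\varepsilon$. Thus $\varepsilon_k\le3\varepsilon$.
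\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t.main}]
Since the elements $w_{2n}$ commute, the formula
\[\pi_k(u)=\prod_{|n|\le k}w_{2n}^{u_n}\]
defines a locally constant homomorphism on $\Z^\Z$. By right-invariance of $d_\infty$, we have $d_\infty(\pi_l(u),\pi_k(u))\le\varepsilon_k$ for all $l\ge k$ and all $u$. Applying this to $-u$ gives the same bound for the inverses. By Lemma \ref{l.small}, the sequence $\pi_k(u)$ converges in $\homeo_0(\R)$, uniformly in $u$. Its limit $\pi$ is therefore a continuous homomorphism, and it satisfies
\begin{equation}\label{e.equivariance}
t^{-2}\,\pi(u)\,t^2=\pi(\sigma u).
\end{equation}

Recall that $[0]_0$ is the origin of $\R$. By Lemma \ref{l.fixed}\eqref{i.left}, there are points $p_-$ and $p_+$, fixed by all $w_n$ with $n\le-2$, such that
\[[-1]_0<p_-<0<p_+<[1]_0.\]
By Lemma \ref{l.fixed}\eqref{i.right}, the origin is fixed by all $w_n$ with $n>0$. So $\pi_k(u)(0)$ is the image of $[u_0]_0$ under a homeomorphism fixing $p_-$ and $p_+$. Passing to the limit, we see that $u_0\ne0$ implies $\pi(u)(0)\notin(p_-,p_+)$. Together with \eqref{e.equivariance}, this shows that for every $n\in\Z$,
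\[\pi(u)(2n)-2n\in(p_-,p_+)\quad\Longrightarrow\quad u_n=0.\]
Hence $\pi$ is injective, and its inverse is continuous at the identity, and thus everywhere. Finally, a subgroup of a Polish group which is Polish for the induced topology is closed \cite[Proposition 1.2.1]{BK}. This applies to $\pi(\Z^\Z)$.
\end{proof}

\section{From subshifts to actions}\label{s.subshifts}

From now on we use only the statement of Theorem \ref{t.main}, and its consequence \eqref{e.equivariance}. In \S\S\ref{ss.group} and \ref{ss.conjugacy} we fix a sparse subshift $X\subset\{0,\dots,q\}^\Z$.

\subsection{The group of a sparse subshift}\label{ss.group}
For $x\in X$ and $1\le j\le q$, let $x^j\in\{0,1\}^\Z$ be the indicator function of $\{n:x_n=j\}$. Let $\mathbb F$ be the free group on $a_1,\dots,a_q,b$, and define an action $\varphi_x$ of $\mathbb F$ by
\[\varphi_x(a_j)=\pi(x^j),\qquad\varphi_x(b)=t.\]

\begin{dfn}
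We let $G_X$ be the quotient of $\mathbb F$ by $\bigcap_{x\in X}\ker\varphi_x$, and $N_X$ the normal closure of $a_1,\dots,a_q$ in $G_X$.
\end{dfn}

We regard each $\varphi_x$ as an irreducible action of $G_X$. The map $x\mapsto\varphi_x$ is continuous, and \eqref{e.equivariance} gives
\begin{equation}\label{e.shiftflow}
\Psi^2(\varphi_x)=\varphi_{\sigma x}.
\end{equation}
The action $\varphi_{\zero}$ is cyclic, and it shows that $G_X/N_X\cong\Z$.

\begin{prop}\label{p.locsolv}
The group $N_X$ is locally solvable.
\end{prop}

\begin{proof}
Every finitely generated subgroup of $N_X$ is conjugate into
\[H_k=\langle b^ia_jb^{-i}:0\le i<k,\ 1\le j\le q\rangle\]
for some $k$. Fix $k$, and let $\ell=\ell(k)$ be given by Lemma \ref{l.sparse}. For $x\in X$, the group $\varphi_x(H_k)$ lies in the closure of $\langle w_n:n\in S\rangle$, where
\[S=\{2m+i:x_m\ne0,\ 0\le i<k\}.\]
If $x_{m-k+1}=\dots=x_m=0$, then $2m\notin S$. Hence $S$ does not contain $2\ell$ consecutive integers.

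Split $S$ into maximal intervals of integers. By Theorem \ref{t.main}, the elements $w_n$ indexed by one such interval generate a solvable group of derived length at most $2\ell$, and the groups coming from different intervals commute. So $\langle w_n:n\in S\rangle$ is solvable of derived length at most $2\ell$, and the same is true of its closure. This bound does not depend on $x$. Therefore the $2\ell$-th derived subgroup of $H_k$ lies in the kernel of every $\varphi_x$, and is trivial.
\end{proof}

\subsection{Density and conjugacy}\label{ss.conjugacy}
We write $\Pi=\pi(\Z^\Z)$. The next lemma recovers this group from any of the actions $\varphi_x$ with $x\neq\zero$.

\begin{lem}\label{l.closure}
Let $x\in X\setminus\{\zero\}$. The elements $\varphi_x(b^{2n}a_jb^{-2n})$, for $n\in\Z$ and $1\le j\le q$, generate a group whose closure is $\Pi$. Moreover, $\varphi_x(N_X)$ is dense in $\homeo_0(\R)$.
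\end{lem}

\begin{proof}
Let $U\subset\Z^\Z$ be the closed subgroup generated by all shifts of $x^1,\dots,x^q$. By Theorem \ref{t.main}\eqref{i.product} and \eqref{e.equivariance}, the first assertion amounts to $U=\Z^\Z$.

Choose $j$ with $x^j\ne\zero$. By Lemma \ref{l.sparse}, for every $k$ the sequence $x^j$ contains a letter $1$ followed by $k$ zeros. So its shifts have a subsequential limit $y\in U$ with $y_0=1$ and $y_n=0$ for $n>0$. The last non-zero entry of $\sigma^iy$ is a $1$ in position $-i$. We can therefore choose integers $c_0,c_1,\dots$ inductively so that $\sum_{i=0}^kc_i\sigma^iy$ agrees on $[-k,+\infty)$ with the indicator function of $\{0\}$. This function thus belongs to $U$. As $U$ is a closed shift-invariant subgroup, we get $U=\Z^\Z$.

It follows that the closure of $\varphi_x(N_X)$ contains $w_0$. Being normalized by $t$, it contains every $w_n$. By Theorem \ref{t.main}\eqref{i.dense}, it is all of $\homeo_0(\R)$.
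\end{proof}

\begin{prop}\label{p.conjugacy}
Let $x,y\in X\setminus\{\zero\}$, and let $h\in\homeo_0(\R)$ satisfy $h\varphi_x(g)h^{-1}=\varphi_y(g)$ for every $g\in N_X$. Then there is $m\in\Z$ such that $y=\sigma^mx$ and $h=t^{-2m}$.
\end{prop}

\begin{proof}
Conjugation by $t$ and conjugation by $hth^{-1}$ both send $\varphi_y(g)$ to $\varphi_y(bgb^{-1})$, for every $g\in N_X$. Since $\varphi_y(N_X)$ is dense, its centralizer is trivial, and so $h$ commutes with $t$. By Lemma \ref{l.closure} we also have $h\Pi h^{-1}=\Pi$. Hence there is an automorphism $\alpha$ of the topological group $\Z^\Z$ such that
\[h\,\pi(u)\,h^{-1}=\pi(\alpha(u)).\]
It commutes with $\sigma$ by \eqref{e.equivariance}, and it satisfies $\alpha(x^j)=y^j$ for all $j$.

The continuous homomorphism $u\mapsto\alpha(u)_0$ takes values in a discrete group, so it depends on finitely many coordinates. As $\alpha$ commutes with $\sigma$, this gives $\alpha=P(\sigma)$ for a Laurent polynomial $P$ with integer coefficients. The same holds for $\alpha^{-1}$, so $P$ is a unit in the ring of such polynomials. Thus $\alpha=\pm\sigma^m$ for some $m$. The sign is positive, because the sequences $x^j$ and $y^j$ are non-negative and not all zero. We conclude that $y=\sigma^mx$.

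Finally, $t^{2m}h$ commutes with $t$ and, by \eqref{e.equivariance}, with $\Pi$. So it centralizes the dense group generated by the $w_n$, and it is trivial.
\end{proof}

\subsection{Realization in the Deroin space}
We can now characterize the reduced suspensions that occur for amenable groups.

\begin{proof}[Proof of Theorem \ref{t.realization}]
Clearly \eqref{i.locsolv} implies \eqref{i.amenable}. A minimal subshift of $X$ other than $\{\zero\}$ does not contain $\zero$, so its suspension is a minimal set of $\Sigma X$ which is not a point. By \eqref{e.WM}, this shows that \eqref{i.amenable} implies \eqref{i.sparse}.

Assume \eqref{i.sparse}, and take $G=G_X$. By Proposition \ref{p.locsolv}, this finitely generated group is (locally solvable)-by-$\Z$. With $r$ as in Theorem \ref{t.Deroin}, consider the continuous map
\[J\colon X\times\R\to\Der(G),\qquad J(x,s)=r\big(\Psi^{2s}(\varphi_x)\big).\]
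By \eqref{e.shiftflow} we have $J(x,s+1)=J(\sigma x,s)$. Since $\varphi_{\zero}$ is fixed by $\Psi$, the map $J$ is constant on $\{\zero\}\times\R$. Its value there is a cyclic action, which is a fixed point of $\Psi$. So $J$ descends to a continuous map $\bar J\colon\Sigma X\to\Der(G)$.

Let $x\ne\zero$. By Lemma \ref{l.closure} the action $\varphi_x$ has dense image, and in particular it is minimal. Hence $J(x,s)$ is conjugate to $\varphi_x$, so it has dense image and differs from $J(\zero,0)$. By \eqref{e.timechange}, the map $\bar J$ sends the orbit of $(x,0)$ onto a $\Psi$-orbit, preserving orientation.

As $\Sigma X$ is compact, it only remains to show that $\bar J$ is injective. Suppose that $J(x,s)=J(y,s')$, with $x,y\ne\zero$. By Theorem \ref{t.Deroin}, the actions $\Psi^{2s}(\varphi_x)$ and $\Psi^{2s'}(\varphi_y)$ are conjugate by a homeomorphism fixing $0$. In other words, $\varphi_y=h\varphi_xh^{-1}$ for some $h$ with $h(2s)=2s'$. Proposition \ref{p.conjugacy} gives $y=\sigma^mx$ and $s'=s-m$ for some $m\in\Z$. So $(x,s)$ and $(y,s')$ define the same point of $\Sigma X$.
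\end{proof}

\section{An example of positive entropy}\label{s.example}

To prove the two remaining statements we need a large sparse subshift on two letters. Let $X\subset\{0,1\}^\Z$ be the set of sequences in which, for every $k\ge1$, any $3\cdot4^k$ consecutive letters include $k$ consecutive zeros. This is a subshift, and it is sparse by Lemma \ref{l.sparse}.

\begin{lem}\label{l.example}
The subshift $X$ has positive topological entropy, and it contains a sequence $x$ with $x_n=1$ for infinitely many $n>0$.
\end{lem}

\begin{proof}
Consider the set
\[Z=\{m4^k+i:k\ge1,\ m\in\Z\setminus\{0\},\ 0\le i<k\}.\]
Among the first $2\cdot4^k$ terms of any $3\cdot4^k$ consecutive integers there is a non-zero multiple of $4^k$. So every binary sequence vanishing on $Z$ belongs to $X$. Moreover,
\[|Z\cap[1,n]|\le n\sum_{k\ge1}k4^{-k}=\frac{4n}{9}.\]
Thus at least $2^{5n/9}$ words of length $n$ occur in $X$. For $x$ we can take the indicator function of $\Z\setminus Z$.
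\end{proof}

\subsection{Non-classifiability}

\begin{proof}[Proof of Theorem \ref{t.nonsmooth}]
Take $G=G_X$ and $N=N_X$. Since $q=1$, the group $G$ is $2$-generated. We have $G/N\cong\Z$, and $N$ is locally solvable by Proposition \ref{p.locsolv}. By Lemma \ref{l.example} and the variational principle \cite{Walters}, there is an ergodic $\sigma$-invariant probability measure $\mu$ on $X$ of positive entropy. Such a measure has no atoms.

Let $H$ be either $G$ or $N$. By Lemma \ref{l.closure}, the continuous map $x\mapsto\varphi_x|_H$ sends $X\setminus\{\zero\}$ into the space of minimal actions of $H$. Suppose that $f$ is a Borel map from this space to a standard Borel space, whose fibers are the conjugacy classes. By \eqref{e.shiftflow}, the function $x\mapsto f(\varphi_x|_H)$ is $\sigma$-invariant, and hence constant $\mu$-almost everywhere. But by Proposition \ref{p.conjugacy} each of its fibers lies in a single $\sigma$-orbit, and so has measure zero. This contradiction shows that $H\notin\mathcal C$.
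\end{proof}

\begin{rem}\label{r.entropy}
The function $\rho(x)=r(\varphi_x)(b^2)(0)$ is continuous and positive on $X$. By \eqref{e.timechange} and \eqref{e.shiftflow}, we have $\Psi^{\rho(x)}(r(\varphi_x))=r(\varphi_{\sigma x})$. So, away from its fixed point, the restriction of $\Psi$ to $\bar J(\Sigma X)$ is the special flow over $X\setminus\{\zero\}$ with roof function $\rho$. The measure $\mu$ therefore induces an ergodic $\Psi$-invariant probability measure on $\Der(G)$, carried by actions with dense image. It has positive entropy by Abramov's formula.
\end{rem}

\subsection{Behavior near infinity}

\begin{proof}[Proof of Corollary \ref{c.germ}]
Let $G=G_X$, take $x$ as in Lemma \ref{l.example}, and put $\varphi=\varphi_x$. This action is minimal by Lemma \ref{l.closure}. Choose $n_k\to+\infty$ such that $x_{n_k}=1$ and $\sigma^{n_k}x$ converges to some $y\in X$. Then $y\ne\zero$. Suppose that $\psi$ and $h$ as in the statement exist, and let $G^{(m)}$ be a term of the derived series of $G$ contained in $\ker\psi$. Let $S$ be a finite symmetric generating set of $G$.

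Since $\varphi_y(G)$ is dense, the closure of $\varphi_y(G^{(m)})$ contains the $m$-th derived subgroup of $\homeo_0(\R)$. The latter is normal and non-trivial, so it has no global fixed point. Hence the $\varphi_y(G^{(m)})$-orbit of $0$ is unbounded above, and there is $g\in G^{(m)}$ such that
\[\varphi_y(s)(0)<\varphi_y(g)(0)\qquad\text{for all }s\in S.\]
By \eqref{e.shiftflow}, the actions $\Psi^{2n_k}(\varphi)$ converge to $\varphi_y$. So for large $k$ we have $\varphi(s)(2n_k)<\varphi(g)(2n_k)$ for all $s\in S$. Applying $h$, and increasing $k$ if necessary, we obtain
\[\psi(s)(h(2n_k))\le\psi(g)(h(2n_k))=h(2n_k)\qquad\text{for all }s\in S.\]
As $S$ is symmetric, $h(2n_k)$ is a global fixed point of $\psi$. This contradicts irreducibility.
\end{proof}

\end{document}
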